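# An exact instability count for KdV-like eigenvalue problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian–Krein index theorem for $\partial_xLu=\lambda u$ counts the unstable eigenvalues together with the imaginary eigenvalues of nonpositive Krein signature. We remove the imaginary term. The index equals the number of unstable eigenvalues for an open dense set of operators, for every regular solitary wave of a generic local Hamiltonian, and for well-separated double pulses when an explicit constant is nonzero. In particular, all well-separated double pulses formed from a ground state of the fifth-order KdV equation are unstable, except possibly at finitely many speeds. Half of these waves were expected to be stable.

## 1. Introduction

### 1.1 Known results

Write $\partial=\partial_x$ and $\langle u,v\rangle=\int u\bar v$. Let $q$ be an even, continuous symbol of polynomial growth, locally Lipschitz on $\mathbb R\setminus\{0\}$, with $\inf q>0$. Let $X\subset L^2\subset X^*$ be the form domain of $q(-i\partial)$ and its dual.

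Call $(L,\varphi)$ *admissible* if:

- $L=q(-i\partial)+K$, where $K:X\to X^*$ is real, symmetric and compact;
- $\varphi\in L^2$ is real and nonzero, and $\ker L=\mathbb C\psi$, where $\psi=\varphi'$;
- $D:=\langle L^{-1}\varphi,\varphi\rangle\ne0$, the inverse being taken on $\psi^\perp$.

Apart from the mild regularity of $q$, this contains the setting of Kapitula and Stefanov [KS].

Let $n(\cdot)$ denote the number of negative eigenvalues. Let $k_u$ count the eigenvalues of $\partial L$ with positive real part, with algebraic multiplicity. Let $k_i$ be the total number of nonpositive directions of $L$ on the generalized eigenspaces of the nonzero imaginary eigenvalues.

**Index theorem.** *For every admissible pair,*
$$k_u+k_i=n(L)-n(D).\tag{1}$$

This is the main theorem of [KS]; see also Pelinovsky [Pe]. We use it in the form proved by Lin and Zeng [LZ]. Their theorem is the strongest known version, and also allows general symplectic operators and degenerate kernels.

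Every version contains $k_i$, an even number counting eigenvalues embedded in the continuous spectrum. Thus (1) only bounds $k_u$ from above and gives its parity. It does not decide stability when the index is even and positive.

An embedded eigenvalue of nonpositive signature can be destabilized by a suitable abstract perturbation of $L$ [Gr, LZ], or under an assumed Fermi golden rule [CPV]. These results do not determine $k_i$ for actual solitary waves.

The standard test case is the family of double pulses of
$$u_t=\partial(u_{xxxx}-u_{xx}+cu-u^2),\qquad c>1/4.\tag{2}$$
Their indices alternate between 1 and 2. Buryak and Champneys [BC] argued that those of index 2 are stable, and Chugunova and Pelinovsky [CP] asserted their spectral stability. Parker and Sandstede [PS] describe the question as open.

### 1.2 New results

Call an admissible pair *exact* if $k_i=0$, that is, if
$$\boxed{k_u=n(L)-n(D).}$$
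We topologize pairs by the norms of $L:X\to X^*$, $\varphi\in L^2$ and $\psi\in X$.

**Theorem 1.** *The exact pairs form an open dense subset of the admissible pairs. Every admissible pair can be made exact by adding to $L$ a real symmetric operator $W$ of rank at most $2n(L)$, with $W\psi=0$ and arbitrarily small norm on $L^2$. Non-exact pairs exist for every $q$.*

Next we perturb the equation itself. Let $P$ be a real even polynomial of degree $2r\ge4$, with $q(\xi)=P(i\xi)>0$. The wave speed is included in $c=P(0)$. Let $\mathcal F$ be the Fréchet space of real $F\in C^\infty(\mathbb R^2)$ whose derivatives of order at most 2 vanish at the origin. Consider
$$u_t=\partial\mathcal H_F'(u),\qquad \mathcal H_F(u)=\int\tfrac12uP(\partial)u-F(u,u_x)\,dx.$$
A *solitary wave* is a nonzero real critical point $U\in H^r$. It is smooth and decays exponentially. Call it *regular*, respectively *exact*, if $(\mathcal H_F''(U),U)$ is admissible, respectively exact.

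**Theorem 2.** *For a residual set of $F\in\mathcal F$, every regular solitary wave is exact. For these $F$, a regular solitary wave is spectrally stable if and only if $\mathcal H_F''(U)$ is positive on $\{U,U'\}^\perp$.*

Now fix an equation $u_t=\partial(P(\partial)u-f(u))$, with $f$ smooth and $f(0)=f'(0)=0$. Assume:

**(A1)** The roots of $P$ closest to the imaginary axis are four simple roots $\pm\alpha\pm i\beta$, with $\alpha,\beta>0$. Put $\nu=-\alpha+i\beta$.

**(A2)** There is an even regular solitary wave $\phi$ such that $L_\phi=P(\partial)-f'(\phi)$ has $n(L_\phi)=1$, and
$$d:=\langle L_\phi^{-1}\phi,\phi\rangle<0,\qquad A:=\frac1{P'(\nu)}\int f(\phi)e^{-\nu x}dx\ne0.$$

Put $\chi=L_\phi^{-1}\phi$, $m=\int\chi$, $E=f(\phi)*\phi$ and $\beta'=d\beta/dc=-\operatorname{Im}(1/P'(\nu))$. Define
$$\Gamma=m+\bigl(cm-f''(0)d\bigr)\beta'/\beta.$$

For $N\ge2$, a *sequence of $N$-pulses* is a sequence of solitary waves $U$ with
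$$\Bigl\|U-\sum_{k=1}^N\phi(\cdot-x_k)\Bigr\|_\infty\to0,$$
where the gaps $\ell_j=x_{j+1}-x_j$ tend to infinity and have bounded differences. We suppress the sequence index. Put $\ell=\ell_1$ and $\varepsilon=e^{-\alpha\ell}$, and pass to a subsequence on which the limits $\kappa_j=-\lim E''(\ell_j)/\varepsilon$ exist.

Let $\mathsf J$ be the $N\times N$ matrix of the form $\sum_j\kappa_j|a_{j+1}-a_j|^2$. Let $N_+$ and $N_-$ count the positive and negative $\kappa_j$.

**Theorem 3.** *Assume (A1) and (A2). Then all $\kappa_j\ne0$, and the following hold far enough along the sequence.*

*(a) $U$ is regular, with index $n(L)-n(D)=N_++2N_-$.*

*(b) Each eigenvalue $\theta>0$ of $\mathsf J$ gives a real eigenvalue of $\partial L$ asymptotic to $\sqrt{\varepsilon\theta/|d|}$.*

*(c) Let $\theta<0$ be an eigenvalue of $\mathsf J$ with real unit eigenvector $a^0$, and put $p=\sum_k ka^0_k$. If $\Gamma p\ne0$, then $\partial L$ has eigenvalues $\gamma\pm i\tau$ with*
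$$\tau\sim\sqrt{\varepsilon\theta/d},\qquad \gamma\sim\frac{\Gamma^2p^2}{4c^2|d|}\,\ell^2\tau^4>0.$$

*(d) Suppose $\Gamma\ne0$. Then $U$ is spectrally unstable. It is exact if $p\ne0$ for every negative $\theta$. This is always so for $N=2$, and for $N=3$ when $\kappa_1\ne\kappa_2$.*

A *ground state* of (2) is a solitary wave minimizing $\langle P(\partial)u,u\rangle^3/(\int u^3)^2$ over real $u\in H^2$.

**Theorem 4.** *For every $c>1/4$, equation (2) has an even ground state, and (A1), (A2) hold for every such state. Moreover $\Gamma\ne0$ unless $c$ belongs to a finite subset of $(9/16,4)$. Outside that set, all sufficiently separated double pulses formed from the ground state are exact and spectrally unstable.*

Double pulses exist with both signs of $\kappa_1$ ([Sa], [CP, Theorem 2.3]). So Theorem 4 answers the question in [PS] for well-separated pulses at these speeds, and contradicts the stability assertion of [CP]. Our leading-order frequency agrees with [CP]. The growth rate is of the much smaller order $\ell^2e^{-2\alpha\ell}$. We make no claim about modes with $\Gamma p=0$.

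Parts (a) and (b) of Theorem 3 belong to the familiar theory of pulse interaction [GO, Sa, CP]; parts (c) and (d) are new. Generic removal of embedded eigenvalues has a self-adjoint precedent in [AHS]. Continuation across the imaginary axis goes back to [PW], and the compact operator used in Section 5 to [Al].

## 2. Proof of Theorem 1

Let $Y=\{y\in X:\langle y,\varphi\rangle=\langle y,\psi\rangle=0\}$. Since $\langle\psi,\varphi\rangle=0$ and $D\ne0$, there is an $L$-orthogonal decomposition
$$X=\mathbb C\psi\oplus\mathbb CL^{-1}\varphi\oplus Y.$$
Thus $L$ is nondegenerate on $Y$, with negative index $n(L)-n(D)$. In particular, the second assertion of Theorem 2 follows from the first.

An eigenvector that starts a nontrivial Jordan chain at an imaginary eigenvalue satisfies $\langle Lu,u\rangle=0$. Hence a pair is non-exact if and only if
$$\partial Lu=i\tau u,\qquad \langle Lu,u\rangle\le0\tag{3}$$
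for some $u\ne0$ and some real $\tau\ne0$.

Fix an admissible pair. Let $g_1,\dots,g_{n(L)}$ be real orthonormal eigenfunctions for the negative eigenvalues of $L$.

**Lemma 1.** *There is $\delta>0$ with the following property. Let $(L+W_n,\varphi_n)$ be non-exact admissible pairs with $\|W_n\|\le\delta$, $\varphi_n\to\varphi$ and $\psi_n\to\psi$. Then, along a subsequence, there are $y_n\rightharpoonup y\in Y$, real $\tau_n\to\tau\ne0$, and $t_n\to t$ such that*
$$\partial(L+W_n)y_n=i\tau_ny_n+t_n\psi_n,\qquad\langle(L+W_n)y_n,y_n\rangle\le0,\tag{4}$$
*and $\langle y,g_j\rangle\ne0$ for some $j$.*

*Proof.* Take $u_n$ as in (3). Testing with $\varphi_n$ gives $\langle u_n,\varphi_n\rangle=0$. Subtract the $\psi_n$-component of $u_n$ and normalize in $X$. This gives unit vectors $y_n\perp\varphi_n,\psi_n$ satisfying (4). We may assume $y_n\rightharpoonup y\in Y$ and $W_ny_n\rightharpoonup e$, with $\|e\|_{X^*}\le\delta$.

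There are $c_0,C>0$ such that, for all $v\in X$,
$$\langle Lv,v\rangle\ge2c_0\|v\|_X^2-C\sum_j|\langle v,g_j\rangle|^2-C|\langle v,\psi\rangle|^2.$$
For $\delta\le c_0$ this gives $C\sum_j|\langle y,g_j\rangle|^2\ge c_0$. So $\|y\|_X\ge c_1>0$, with $c_1$ independent of $\delta$.

If $|\tau_n|+|t_n|$ were unbounded, dividing (4) by it would give a linear relation between $y$ and $\psi$, which is impossible. So we may assume $\tau_n\to\tau$ and $t_n\to t$.

If $\tau=0$, then $Ly+e=t\varphi$. The condition $\langle y,\varphi\rangle=0$ gives $tD=\langle L^{-1}e,\varphi\rangle$, whence $\|y\|_X\le C\delta$. This is impossible for small $\delta$. ∎

*Openness.* Suppose $W_n\to0$ in Lemma 1. Then $u=y+t\psi/(i\tau)$ satisfies (3), because the form of $L$ is weakly lower semicontinuous. So the non-exact pairs form a closed set.

*Density.* Let $h=e^{-x^2}$, and let $h_{j,R}$ be the $L^2$-projection of $h(\cdot-jR)$ onto $\psi^\perp$. Set
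$$W_Rv=\eta\sum_j\bigl(\langle v,g_j\rangle h_{j,R}+\langle v,h_{j,R}\rangle g_j\bigr).$$
For small $\eta>0$, the pairs $(L+W_R,\varphi)$ are admissible and $\|W_R\|\le\delta$, for all $R$. We claim that they are exact for large $R$.

Otherwise apply Lemma 1 along a sequence $R_n\to\infty$, and choose $j$ with $\langle y,g_j\rangle\ne0$. Let $z\in X$ be a weak limit of $y_n(\cdot+jR_n)$. Translate (4) by $jR_n$. The translates of $Ky_n$ tend weakly to zero because $K$ is compact. So do those of $\psi$, of the $g_l$, and of $h_{l,R_n}$ for $l\ne j$. In the limit,
$$(\xi q(\xi)-\tau)\hat z(\xi)=-\eta\langle y,g_j\rangle\,\xi\hat h(\xi).$$
Choose $\xi_0\ne0$ with $\xi_0q(\xi_0)=\tau$. Near $\xi_0$ we have $|\hat z(\xi)|\gtrsim|\xi-\xi_0|^{-1}$, contradicting $z\in L^2$.

*A non-exact pair.* Take nonzero $\varphi$ and $u$, with $\varphi$ real, $\hat\varphi\in C_c^\infty(-1,1)$ and $\hat u\in C_c^\infty(2,3)$. Put $\hat g_0=q\hat\psi$ and $\hat g=(q+1/\xi)\hat u$, and set
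$$L=q(-i\partial)-\frac{\langle\cdot,g_0\rangle g_0}{\langle\psi,g_0\rangle}-\frac{\langle\cdot,g\rangle g+\langle\cdot,\bar g\rangle\bar g}{\langle u,g\rangle}.$$
Then $\partial Lu=-iu$ and $\langle Lu,u\rangle<0$. On the frequency band $(-1,1)$, $L$ is nonnegative with kernel $\mathbb C\psi$, so $D>0$. On each band $\pm(2,3)$ it is a rank-one perturbation of a positive operator and has a negative direction, so it has no kernel there. The pair is admissible and satisfies (3). ∎

## 3. Proof of Theorem 2

Let $U$ be a solitary wave and $L=\mathcal H_F''(U)$. Let $I$ be a compact interval on which $U'\ne0$. Let $\mathcal A$ be the Fréchet space of real smooth functions supported in $I$. For $a\in\mathcal A$ put
$$Bv=v'-(U''/U')v,\qquad L_a=L+B^*aB.$$
Note that $L_aU'=0$.

**Lemma 2.** *For $a$ outside a meagre subset of $\mathcal A$, the operator $\partial L_a$ has no nonzero imaginary eigenvalue.*

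*Proof.* The equation $\partial L_av=i\tau v$ is an ODE of order $2r+1$. Its characteristic roots at infinity solve $zP(z)=i\tau$ and are symmetric under $z\mapsto-\bar z$. So each open half-plane contains the same number $k\le r$ of them.

Let $\mathcal V_\pm(\tau)\subset\mathbb C^{2r+1}$ consist of the Cauchy data, at the right and left endpoints of $I$ respectively, of the solutions decaying at $\pm\infty$. These spaces do not depend on $a$. The coefficients converge exponentially, so standard asymptotic ODE theory gives $\dim\mathcal V_\pm=k$. The spaces depend smoothly on $\tau$ outside the finite set $\Sigma$ where a characteristic root is multiple.

Transport across $I$ induces a map
$$\Phi(\tau,a):\mathcal V_-(\tau)\to\mathbb C^{2r+1}/\mathcal V_+(\tau),$$
whose kernel corresponds to the eigenfunctions. For $j\ge1$ let $Z_j$ be the set of $(\tau,a)$ with $\tau\ne0$ and $\dim\ker\Phi=j$.

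Fix $(\tau_0,a_0)\in Z_j$ with $\tau_0\notin\Sigma$. The cokernel has dimension $2r+1-2k+j\ge2$. Near this point, $Z_j$ is the zero set of the Schur complement $S(\tau,a)$. The derivative of $S$ at the point is the map from kernel to cokernel induced by $d\Phi$.

Fix an eigenfunction $u$ and a nonzero linear functional $\omega$ on the cokernel. Variation of constants gives
$$\omega(d_aS[\dot a]u)=\int_I\dot a\,(Bu)(Bw')\,dx,\tag{5}$$
where $w$ is a nonzero solution of the transposed equation $L_{a_0}w'=-i\tau_0w$.

Both $u$ and $w'$ are nonzero solutions of equations $\partial L_{a_0}v=\pm i\tau_0v$. For such a solution, $Bv$ cannot vanish on a subinterval of $I$. Indeed, $v$ would be a multiple of $U'$ there, so $\tau_0v=0$ there, and ODE uniqueness would give $v=0$. Hence (5) is nonzero for some $\dot a$.

Since $\omega$ was arbitrary, the range of $\dot a\mapsto d_aS[\dot a]u$ spans the cokernel over $\mathbb C$. Its real dimension is therefore at least 2. Choose $a_1,a_2\in\mathcal A$ and two real components of $S$ whose Jacobian in these two directions is invertible near $(\tau_0,a_0)$.

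Let $\mathcal N$ be a small closed product neighbourhood of $(\tau_0,a_0)$. For each $a$, the set
$$\{(\tau,s_1,s_2):(\tau,a+s_1a_1+s_2a_2)\in Z_j\cap\mathcal N\}$$
lies in a smooth one-dimensional manifold. Its projection to the $s$-plane has measure zero. So the projection of $Z_j\cap\mathcal N$ to $\mathcal A$ has empty interior. It is also closed, because $\tau$ ranges over a compact interval.

For $\tau_0\in\Sigma\setminus\{0\}$, use the same argument with $\tau$ frozen. Countably many such neighbourhoods cover all the $Z_j$. ∎

*Realizing $L_a$ by a change of $F$.* By Sard's theorem, $U$ attains a nonzero regular value. Over a small interval $J\not\ni0$ of such values, the planar curve $(U,U')$ consists of finitely many graphs $y=y_l(u)$.

Two of these graphs cannot agree on an interval. Otherwise $U$ would agree locally with a nontrivial translate of itself, and would be periodic by ODE uniqueness. After shrinking $J$ to a compact subinterval, the first graph therefore has positive distance from the others. Let $I$ be its parameter interval.

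Given $a\in\mathcal A$, define $\tilde a$, supported in $J$, by $\tilde a\circ U=a$ on $I$. Let $\eta$ be a fixed cutoff, equal to 1 near 0 and with small support. Put
$$F_a(u,y)=F(u,y)-\tfrac12\tilde a(u)\,\eta(y-y_1(u))\,(y-y_1(u))^2.$$
Then $F_a\in\mathcal F$ depends continuously on $a$, and $U$ is a critical point of $\mathcal H_{F_a}$. Since $y_1'(U)=U''/U'$ on $I$, its Hessian is $L_a$.

*Conclusion.* Let $U_0$ be regular for $F_0$. The implicit function theorem solves
$$\mathcal H_F'(u)=\mu U_0',\qquad\langle u,U_0'\rangle=0$$
for $F$ in a neighbourhood $O$ of $F_0$. Testing with $u'$ gives $\mu=0$. We obtain regular waves $U_F$, continuous in every Sobolev norm, and each solitary wave near $U_0$ is a translate of $U_F$.

The set of $F\in O$ for which $U_F$ is exact is open by Theorem 1. It is dense by Lemma 2 and the construction of $F_a$.

The regular pairs $(F,U)$ form a separable metric space, so countably many of these branches cover them, up to translation. Removing the corresponding nowhere dense subsets of $\mathcal F$ proves the theorem. ∎

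## 4. Proof of Theorem 3

### 4.1 Tails and a uniform inverse

Let $G$ be the kernel of $P(\partial)^{-1}$. By residues, $|G|+|G'|\le Ce^{-\alpha|x|}$. Also, for some $\alpha_1\in(\alpha,2\alpha)$ and all real $x$,
$$G(x)=2\operatorname{Re}\bigl(e^{\nu x}/P'(\nu)\bigr)+O(e^{-\alpha_1x}).$$
The identities $\phi=G*f(\phi)$ and $\chi=G*(\phi+f'(\phi)\chi)$ give
$$|\phi^{(j)}|\le Ce^{-\alpha|x|},\qquad|\chi^{(j)}|\le C(1+|x|)e^{-\alpha|x|}.$$
Convolving the expansion of $G$ with $f(\phi)$ and its derivatives gives
$$\begin{aligned}\phi^{(j)}(x)&=2\operatorname{Re}(A\nu^je^{\nu x})+O(e^{-\alpha_1x}),\\ E^{(j)}(x)&=2\operatorname{Re}(A^2P'(\nu)\nu^je^{\nu x})+O(e^{-\alpha_1x}).\end{aligned}\tag{6}$$

Fix a real odd $\zeta\in C_c^\infty$ with $\langle\phi',\zeta\rangle=1$. Let $\phi_k,\chi_k,\zeta_k$ be the translates centred at $x_k$. Changing each $x_k$ by $o(1)$, we may assume $\langle U,\zeta_k\rangle=0$. We also take $x_1=0$. Put
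$$V=f'(U),\quad V_k=f'(\phi_k),\quad L=P(\partial)-V,\quad\Delta(x)=\operatorname{dist}(x,[x_1,x_N]).$$
Let $\mathcal B_\eta$ be the space of continuous functions with norm $\|v\|_\eta=\sup e^{-\eta\Delta}|v|$. For $\mu\in\mathbb C^N$ write $h_\mu=\sum\mu_k\zeta_k$.

**Lemma 3.** *Let $|\eta|\le\alpha/2$. Let $W$ be continuous and vanish at infinity, with $\|W-\sum V_k\|_\infty\to0$. Far enough along the sequence, the map*
$$(v,\mu)\mapsto\bigl(v-G*(Wv+h_\mu),\ (\langle v,\zeta_k\rangle)_k\bigr)$$
*has a uniformly bounded inverse on $\mathcal B_\eta\times\mathbb C^N$.*

*Proof.* The map is a compact perturbation of the identity, so a uniform lower bound suffices. Suppose $\|v\|_\eta+|\mu|=1$ and the images tend to zero.

By Arzelà–Ascoli we may assume that $\mu\to\mu^*$ and that $v(x_k+\cdot)\to v_k$ locally uniformly. Dominated convergence gives
$$v_k=G*(f'(\phi)v_k+\mu_k^*\zeta),\qquad\langle v_k,\zeta\rangle=0.$$
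Since $|v_k|\le e^{\alpha|x|/2}$, this shows $v_k\in H^{2r}$ and $L_\phi v_k=\mu_k^*\zeta$. Testing with $\phi'$ gives $\mu_k^*=0$, and then $v_k=0$.

Hence $\|Wv\|_\eta\to0$. Convolution with $G$ is uniformly bounded on $\mathcal B_\eta$, so $\|v\|_\eta\to0$, a contradiction. ∎

### 4.2 The index

Write $U=\sum\phi_k+w$ and $s_k=\sum_{j\ne k}\phi_j$. Then $w=G*(\tilde Vw+Q)$, where
$$\tilde V=\int_0^1f'\Bigl(\sum\phi_k+tw\Bigr)dt,\qquad Q=f\Bigl(\sum\phi_k\Bigr)-\sum f(\phi_k).$$
We have $|Q|\le C\sum_{j\ne k}|\phi_j\phi_k|\le C\varepsilon e^{-2\alpha\Delta}$ and $\langle w,\zeta_k\rangle=O(\varepsilon)$. Lemma 3 with $\eta=-\alpha/2$ bounds $w$, and we obtain
$$|w|+|w'|+|(V-V_k)\phi_k'|+\ell^{-1}|(V-V_k)\chi_k|\le C\varepsilon e^{-\alpha\Delta/2}.\tag{7}$$
The same holds with $\tilde V$ in place of $V$. In particular $\int(|U|+|V|)e^{\alpha\Delta/3}\le C$. Note that $L\phi_k'=-(V-V_k)\phi_k'$.

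Testing the equation for $w$ with $P(\partial)\phi_k'=V_k\phi_k'$ gives $\int Q\phi_k'=O(\varepsilon^2\ell)$. The function $(Q-V_ks_k)/\varepsilon$ is bounded and tends to zero at bounded distance from $x_k$. Therefore
$$\sum_{j\ne k}E'(x_j-x_k)=\int V_ks_k\phi_k'=o(\varepsilon).$$
Taking $k=1,2,\dots$ in turn gives $E'(\ell_j)=o(\varepsilon)$ for every $j$.

The numbers $Z_j=2\nu A^2P'(\nu)e^{\nu\ell_j}/\varepsilon$ are bounded and bounded away from zero. By (6), $\operatorname{Re}Z_j\to0$ and $\operatorname{Re}(\nu Z_j)\to-\kappa_j$. Hence
$$Z_j\to i\kappa_j/\beta,\qquad\kappa_j\ne0.\tag{8}$$
So $\mathsf J$ is an irreducible Jacobi matrix, and its eigenvalues are simple. It has $N_+$ positive and $N_-$ negative eigenvalues, and its kernel is spanned by $(1,\dots,1)$.

For $j\ne k$, dominated convergence and (7) give
$$\langle L\phi_j',\phi_k'\rangle=-\int V_k\phi_k'\phi_j'+o(\varepsilon)=E''(x_j-x_k)+o(\varepsilon).$$
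Since $LU'=0$, the sum over all $j$ is $-\langle w',L\phi_k'\rangle=O(\varepsilon^2\ell)$. Thus, for all $j,k$,
$$\langle L\phi_j',\phi_k'\rangle=\varepsilon\mathsf J_{jk}+o(\varepsilon).\tag{9}$$

Below a fixed small positive level, the spectrum of $L$ consists of $N$ eigenvalues tending to the negative eigenvalue of $L_\phi$ and $N$ tending to zero. This is the usual decoupling of distant wells: eigenfunctions concentrate near the $x_k$, as in Lemma 3, and translated eigenfunctions of $L_\phi$ are quasimodes.

By (9) and $\|L\phi_k'\|_2^2=O(\varepsilon^2\ell)$, the small eigenvalues are $\varepsilon(\theta+o(1))/\|\phi'\|_2^2$, where $\theta$ runs over the spectrum of $\mathsf J$. Consequently $\ker L=\mathbb CU'$, $n(L)=N+N_-$ and $\|L^{-1}\|=O(1/\varepsilon)$.

Put $\tilde\chi=\sum\chi_k$ and $e=L\tilde\chi-U$. Then $e\perp U'$ and $\|e\|_2=O(\varepsilon\ell^{3/2})$, so
$$D=\langle L\tilde\chi,\tilde\chi\rangle-2\langle\tilde\chi,e\rangle+\langle L^{-1}e,e\rangle=Nd+o(1)<0.$$
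The index is $N+N_--1=N_++2N_-$. This proves (a).

### 4.3 Reduction across the imaginary axis

Let $|\lambda|\le R\sqrt\varepsilon$, with $R$ large and fixed. Put $\Omega(z)=zP(z)$. In the strip $|\operatorname{Re}z|\le3\alpha/4$, the equation $\Omega(z)=\lambda$ has a single root
$$\sigma=\lambda/c+O(\lambda^3).$$
Its real part has the sign of $\operatorname{Re}\lambda$. Define
$$H_\lambda(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=-3\alpha/4}\frac{e^{zx}\,dz}{\Omega(z)-\lambda},\qquad G_\lambda=H_\lambda'.$$
Then $H_\lambda$ is a fundamental solution of $\Omega(\partial)-\lambda$, analytic in $\lambda$, and $G_0=G$. For $x<0$, move the contour to $\operatorname{Re}z=3\alpha/4$. This gives
$$|H_\lambda(x)|\le Ce^{|\sigma x|},\qquad|G_\lambda(x)-G(x)|\le C|\lambda|e^{|\sigma x|}.\tag{10}$$
It also shows that $G_\lambda$ decays exponentially when $\operatorname{Re}\lambda>0$.

We have $|x-y|\le\Delta(x)+\Delta(y)+x_N$ and $|\sigma|x_N\to0$. So replacing $G$ by $G_\lambda$ in Lemma 3, with $W=V$ and $\eta=\alpha/4$, changes the operator by $O(|\lambda|)$. For each $a\in\mathbb C^N$ there is therefore a unique solution, analytic in $\lambda$, of
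$$v=G_\lambda*(Vv+h_\mu),\qquad\langle v,\zeta_k\rangle=a_k.\tag{11}$$
Write $\mu=M(\lambda)a$. The solution satisfies
$$(Lv-h_\mu)'=\lambda v.\tag{12}$$
If $\operatorname{Re}\lambda>0$, $a\ne0$ and $M(\lambda)a=0$, then $v\in H^\infty$ is an eigenfunction of $\partial L$.

Let $|a|=1$ and $v_0=\sum a_k(\phi_k'+\lambda\chi_k)$. From $L_\phi\phi'=0$ and $L_\phi\chi=\phi$ we get
$$v_0=G_\lambda*\sum a_kV_k(\phi_k'+\lambda\chi_k)-\lambda^2H_\lambda*\sum a_k\chi_k.$$
By (7) and (10), $\|v_0-G_\lambda*(Vv_0)\|_{\alpha/4}=O(\varepsilon)$. Also $\langle v_0,\zeta_k\rangle=a_k+O(\varepsilon)$, because $\chi$ is even. Hence
$$\|v-v_0\|_{\alpha/4}+|\mu|=O(\varepsilon).\tag{13}$$

Testing (12) with $\phi_k$ gives $\langle h_\mu,\phi_k'\rangle=\langle v,L\phi_k'\rangle+\lambda\langle v,\phi_k\rangle$. By (7), (9) and (13),
$$M(\lambda)=\varepsilon\mathsf J+d\lambda^2+o(\varepsilon),\qquad M'(\lambda)=2d\lambda+o(\sqrt\varepsilon).\tag{14}$$
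The second estimate follows from the first by Cauchy's formula, since $R$ is arbitrary.

By Rouché's theorem, each nonzero eigenvalue $\theta$ of $\mathsf J$ gives two simple zeros of $\det M$, with $\lambda^2\sim-\varepsilon\theta/d$. If $\theta>0$ they are real, since $M(\bar\lambda)=\overline{M(\lambda)}$. This proves (b).

### 4.4 The flux identity

Let $\theta<0$, and let $\gamma+i\tau$ be the corresponding zero with $\tau>0$. Then $d\tau^2\sim\varepsilon\theta$ and $\gamma=o(\sqrt\varepsilon)$. Choose a unit null vector $a$ of $M(\gamma+i\tau)$ with $a\to a^0$.

From now on, $(v,\mu)$ is the solution of (11) for this $a$ at the *imaginary* point $\lambda=i\tau$. Integrating $M'$ from $\gamma+i\tau$ to $i\tau$ gives
$$\mu=2i|d|\tau\gamma\,(a+o(1)).\tag{15}$$

For imaginary $\lambda$, the function $\overline{G_\lambda(-x)}$ is given by the same contour integral as $G_\lambda(x)$, taken on $\operatorname{Re}z=3\alpha/4$. Therefore
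$$G_\lambda(x)-\overline{G_\lambda(-x)}=-\frac{\sigma e^{\sigma x}}{\Omega'(\sigma)}.$$
Put $g=Vv+h_\mu$ and define the radiation amplitude $\mathcal R=\int ge^{-\sigma x}dx$. Since $V$ is real,
$$\operatorname{Im}\sum\mu_k\bar a_k=\operatorname{Im}\langle h_\mu,v\rangle=\operatorname{Im}\langle g,G_\lambda*g\rangle=\frac{\operatorname{Im}\sigma}{2\Omega'(\sigma)}|\mathcal R|^2.$$
Together with (15), this gives
$$\gamma=\frac{1+o(1)}{4c^2|d|}\,|\mathcal R|^2.\tag{16}$$

### 4.5 The radiation amplitude

Put $\Pi=\sum_ka_k\int\phi_k's_k$. By (13), $\mathcal R=\int Vv_0e^{-\sigma x}+O(\varepsilon)$. In the $k$th term of $v_0$, split $V=V_k+(V-V_k)$.

Integrating the equations for $\phi$ and $\chi$ gives $\int f(\phi)=c\int\phi$ and $\int f'(\phi)\chi=cm-\int\phi$. Hence
$$\int V_k(\phi_k'+\lambda\chi_k)e^{-\sigma x}=e^{-\sigma x_k}\bigl(cm\lambda+O(\lambda^2)\bigr)=cm\lambda-m\lambda^2x_k+O(\varepsilon).$$
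Taylor's formula gives $V-V_k=f''(0)s_k+O\bigl(|w|+|s_k|\sum_j|\phi_j|\bigr)$. With (7) and $|s_k\phi_k'|\le C\varepsilon$, this yields
$$\int(V-V_k)(\phi_k'+\lambda\chi_k)e^{-\sigma x}=f''(0)\int\phi_k's_k+O(\varepsilon).$$
Therefore
$$\mathcal R=cm\lambda\sum a_k+m\tau^2\sum a_kx_k+f''(0)\Pi+O(\varepsilon).\tag{17}$$

We evaluate the three terms. First, testing (12) with $U$ gives $\lambda\langle v,U\rangle=\langle h_\mu,U'\rangle$. So $\langle v,U\rangle=O(|\gamma|)$ by (15). Expanding with (13),
$$d\lambda\sum a_k=-\Pi+O(\varepsilon+|\gamma|).\tag{18}$$

Second, $\sum a_kx_k=\ell(p+o(1))$, since $\sum a_k^0=0$.

Third, insert (6) in $\int\phi'(y)\phi(s-y)\,dy$, with $s$ large. The region outside $[0,s]$, the remainders, and the terms oscillating in $y$ each contribute $O(e^{-\alpha s})$. The integral is therefore
$$2s\operatorname{Re}(\nu A^2e^{\nu s})+O(e^{-\alpha s}).$$
By (8), $\int\phi_j'\phi_{j+1}=\varepsilon\ell(\kappa_j\beta'/\beta+o(1))$. Also $\sum_j\kappa_j(a^0_{j+1}-a^0_j)=\sum_kk(\mathsf Ja^0)_k=\theta p$. Thus
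$$\Pi=\sum_j(a_j-a_{j+1})\int\phi_j'\phi_{j+1}+o(\varepsilon)=-d\tau^2\ell\,\bigl(p\beta'/\beta+o(1)\bigr).$$

Substituting in (17) and (18),
$$\mathcal R=\tau^2\ell\,(\Gamma p+o(1))+O(|\gamma|).$$
By (16), $\mathcal R\to0$ and $\gamma=O(|\mathcal R|^2)$, so the last term can be absorbed. If $\Gamma p\ne0$, then (16) gives the stated asymptotics for $\gamma$. In particular $\gamma>0$, so $\gamma\pm i\tau$ are eigenvalues. This proves (c).

For (d), the eigenvectors with $\theta\ne0$ span $(1,\dots,1)^\perp$. They cannot all be orthogonal to $(1,2,\dots,N)$, so (b) or (c) supplies an unstable eigenvalue.

If $p\ne0$ for every negative $\theta$, we have found $N_++2N_-$ distinct unstable eigenvalues. Then (a) and (1) give exactness. For $N=2$ we have $p^2=1/2$. For $N=3$, $p=0$ forces $a^0\parallel(1,-2,1)$, and hence $\kappa_1=\kappa_2$. ∎

## 5. Proof of Theorem 4

Here $P=P(\partial)=\partial^4-\partial^2+c$, and $\|\cdot\|$ is the $L^2$ norm. Condition (A1) holds, with $\beta^2=(2\sqrt c-1)/4$.

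Ground states exist, and normalized minimizing sequences are precompact in $H^2$ up to translation [Le]. Replacing $\hat u$ by $|\hat u|$ preserves $\langle Pu,u\rangle$ and does not decrease $|\int u^3|$. So an even ground state exists. Let $\phi$ be any such state.

All four characteristic roots have real part $\pm\alpha$. Hence no nonzero solution of the linear ODE $Pv=\phi v$ decays, with its derivatives, at a rate $\alpha_1>\alpha$. By (6), $A\ne0$.

Integrating the equations for $\phi$ and $\chi$ gives $c\int\phi=\|\phi\|^2$ and $cm=\int\phi+2d$. Once the kernel is known to be simple, we therefore have
$$\frac{c^2\Gamma}{\|\phi\|^2}=1+\frac{c\beta'}\beta+\frac{2cd}{\|\phi\|^2}.\tag{19}$$

### 5.1 A spectral gap

Let $T=2P^{-1/2}\phi P^{-1/2}$, so that $L_\phi=P^{1/2}(1-T)P^{1/2}$. The operator $T$ has eigenvalues 2 and 1, with eigenvectors $P^{1/2}\phi$ and $P^{1/2}\phi'$. By Young's inequality,
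$$5\le\operatorname{tr}T^2=4\iint\phi(x)G(x-y)^2\phi(y)\,dx\,dy\le\Lambda:=4\|G\|^2\|\phi\|^2.\tag{20}$$
This holds for every solitary wave. If $\Lambda<5.9$, all other eigenvalues of $T$ have modulus below $0.95$. In that case $n(L_\phi)=1$ and $\ker L_\phi=\mathbb C\phi'$.

We show that $\Lambda<5.9$ for ground states. Rescale to
$$P=\partial^4-2b\partial^2+1,\qquad b=1/(2\sqrt c)\in(0,1).$$
This preserves $\Lambda$ and $cd/\|\phi\|^2$. Let $m_j=\|\phi^{(j)}\|^2/\|\phi\|^2$. The profile equation has the first integral
$$\phi'\phi'''-\tfrac12\phi''^2-b\phi'^2+\tfrac12\phi^2-\tfrac13\phi^3=0.$$
Integrate it against $1$ and against $\phi$. Use $\phi^2=P\phi$ and
$$\int\phi\phi''^2=-\int\phi\phi'\phi'''=\tfrac12\int\phi^2\phi'''',\qquad\int\phi\phi'^2=-\tfrac12\int\phi^2\phi''.$$
The two resulting identities are equivalent to
$$10bm_1+11m_2=1,\qquad13m_4+40bm_3+28b^2m_2=1.\tag{21}$$

Put $\rho=m_2/m_1$. Log-convexity of moments gives $m_3\ge\rho m_2$ and $m_4\ge\rho^2m_2$. Thus
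$$13\rho^2+40b\rho+28b^2\le1/m_2=11+10b/\rho.$$
If $\rho>1/(1+b)$, the left side exceeds $13+10b+28b^2$, because $14+27b\ge10(1+b)^2$ on $[0,1]$. The right side is then below $11+10b+10b^2$, a contradiction. Hence
$$1/m_2\ge11+10b+10b^2.$$

By (21), $\langle P\phi,\phi\rangle=\frac65(1-m_2)\|\phi\|^2$. This number is the minimum of the ground-state quotient. The trial function $e^{-ax^2}$ bounds it by
$$3\sqrt\pi\,(8a)^{-1/2}(1+2ab+3a^2)^3.$$
Direct integration gives $4\|G\|^2=(3+2b)(2+2b)^{-3/2}$. Altogether,
$$\Lambda\le\Psi_a(b):=\frac{5\sqrt\pi}{16}\,\frac{(3+2b)(1+2ab+3a^2)^3}{\sqrt a\,(1+b)^{3/2}}\left(1+\frac1{10(1+b+b^2)}\right).$$

Take $a=1/7$ on $[0,\frac12]$ and $a=9/100$ on $[\frac12,1]$. The last factor is convex in $b$, with slope at most $1/10$ in modulus. So on each interval
$$(\log\Psi_a)''\ge\frac3{2(1+b)^2}-\frac4{(3+2b)^2}-12a^2-\frac1{100}>0.$$
It is therefore enough to check the endpoints:

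| $(a,b)$ | $(1/7,\,0)$ | $(1/7,\,1/2)$ | $(9/100,\,1/2)$ | $(9/100,\,1)$ |
|---|---|---|---|---|
| upper bound for $\Psi_a(b)$ | 5.781 | 5.889 | 5.881 | 5.892 |

Thus $\Lambda<5.9$.

### 5.2 The signs of $d$ and $\Gamma$

We stay in the rescaled variables. For $y=-\phi-x\phi'/4$ and $e=b\phi''$, a direct calculation gives $\phi=L_\phi y+e$. Hence $d=\langle y,\phi+e\rangle+\langle L_\phi^{-1}e,e\rangle$. With $s=bm_1\in(0,1/10]$, this reads
$$\frac d{\|\phi\|^2}=-\frac78+\frac98s+\Theta,\qquad\Theta=\frac{\langle L_\phi^{-1}e,e\rangle}{\|\phi\|^2}.$$

Expand the even function $P^{-1/2}e$ in eigenvectors of $T$. The eigenvalue 2 contributes $-\langle e,\phi\rangle^2/\langle P\phi,\phi\rangle$ to $\langle L_\phi^{-1}e,e\rangle$. The others together contribute between $0$ and $20\langle P^{-1}e,e\rangle$. Since $q\ge1$ and $q\ge(2+2b)\xi^2$,
$$-s^2\le\Theta\le\frac{10b}{1+b}\,s\le\frac12.$$
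Thus $d<0$, and (A2) holds.

Since $c\beta'/\beta=1/(4(1-b))$, formula (19) shows that $\Gamma$ has the sign of
$$\frac1{4(1-b)}-\frac34+\frac94s+2\Theta.$$

- If $c\le9/16$, then $b\ge2/3$. The expression is at least $\frac94s-2s^2>0$.
- If $c\ge4$, then $b\le1/4$. From (21) and $m_2\ge m_1^2$ we get $10s+176s^2\le1$, so $s<0.06$. The expression is at most $-\frac5{12}+\frac{25}4s<0$.

### 5.3 Finiteness of the exceptional set

Return to the original variables. Suppose infinitely many speeds in $(9/16,4)$ have even ground states with $\Gamma=0$. By the compactness quoted above, a subsequence converges to an even ground state at some speed $c_*$. Evenness keeps the translations bounded.

Since $L_\phi$ is invertible on even functions, these states eventually lie on one analytic branch $c\mapsto\phi_c$. On that branch $2d=-\partial_c\|\phi_c\|^2$, and $\Gamma$ vanishes identically by analyticity.

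By (19), $\|\phi_c\|^2=Cc\beta(c)$ with $C>0$, on the branch and on any analytic continuation of it. With $k=\sqrt c$, this gives
$$\Lambda=C'\,\frac{(1+3k)\sqrt{2k-1}}{k(1+2k)^{3/2}}.$$
This function tends to zero as $k\to1/2$ and as $k\to\infty$. Its derivative has the sign of $1+4k+4k^2-12k^3$, which has exactly one positive root. So $\Lambda$ decreases monotonically to zero as $c$ moves from $c_*$ towards a suitable end of $(1/4,\infty)$.

Continue the branch in that direction. The bound $\Lambda<5.9$ persists, so $L_\phi^{-1}$ remains bounded on even functions, locally uniformly in $c$. Thus $\partial_c\phi_c=-L_\phi^{-1}\phi_c$ remains locally bounded in $H^2$, and the branch continues to the end of the interval. Eventually $\Lambda<5$, contradicting (20).

The exceptional set is therefore finite. Theorem 3(d) gives the assertion about double pulses. ∎
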